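\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\kket}[1]{|#1\rangle\!\rangle}

\begin{document}

\title{The Pinsker decomposition for quantum spin systems on infinite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a structure theorem for all ergodic states of a quantum spin system on $\Z^d$.
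Up to an arbitrarily small error in the specific quantum $W_1$ distance, every such state is produced by a circuit of finite depth from two independent inputs: a product state, and a state with zero specific entropy that lives on an arbitrarily small fraction of the sites.
This is a quantum counterpart of Austin's weak Pinsker theorem, in which the non-random factor has exactly zero entropy, as in Pinsker's original conjecture.
It follows that two ergodic states can be converted into each other by local unitaries and a sparse resource of zero entropy iff they have the same specific entropy.
The proof rests on an exact formula for the specific entropy of the canonical purification.
We also prove that the error cannot be removed, and that the factor with zero entropy cannot be taken classical: there is an ergodic state at distance at least $1/16$ from every state that is separable across blocks of bounded size.
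\end{abstract}

\section{Introduction}

The entropy theory of stationary processes has two main structure theorems.
The first is Ornstein's theorem \cite{Orn70}, by which the entropy classifies the Bernoulli shifts and all the processes that they approximate in the $\bar d$-distance \cite{Orn73}.
The second concerns arbitrary ergodic processes.
Pinsker conjectured that each of them is the product of a process with zero entropy and a completely random one \cite{Pin60}.
Ornstein found a counterexample \cite{OrnP}, and Thouvenot proposed a replacement called the weak Pinsker property: for every $\epsilon>0$, the process is the product of a Bernoulli shift and a process with entropy less than $\epsilon$ \cite{Tho77}.
Forty years later, Austin proved that every ergodic process has this property \cite{Aus18}.

The quantum $W_1$ distance of Ref. \cite{DMTL} was extended to infinite lattices by De Palma and Trevisan \cite{DT}, who obtained a distance $w_1$ between translation-invariant states that reduces to $\bar d$ for diagonal states.
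Among their perspectives is the question whether $w_1$ can play for quantum dynamical systems the role that $\bar d$ plays in classical ergodic theory.
The structural results obtained with the quantum $W_1$ distance have mostly concerned special states, such as states close to a product \cite{GDL} or Gibbs states with a transportation-cost inequality \cite{DR,DT}.
For a general ergodic state, the Shannon--McMillan theorem \cite{BKSS} describes the spectrum of one large block, but does not say how different blocks are correlated.
Austin controls these correlations by repeatedly conditioning on functions of the configuration.
This has no direct quantum analogue, because the information to be conditioned on may be impossible to measure without a macroscopic disturbance.

\subsection{Our contribution}

Our main result is a Pinsker decomposition for every ergodic state $\omega$ of a quantum spin system on $\Z^d$ (Theorem \ref{thm:main}).
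We cut the lattice into large cubes, and divide the sites of each cube into three sets $K$, $N$ and $Z$, where the \emph{core} $K$ is an arbitrarily small fraction of the cube.
We put the spins of $N$ in the maximally mixed state, the spins of $Z$ in the state $|0\rangle$, and the spins of all the cores in a joint state $\nu$ with zero specific entropy.
Then we apply the same unitary operator to each cube.
The theorem states that the result can be made arbitrarily close to $\omega$ in $w_1$.
Thus all the entropy of $\omega$ comes from independent spins, and all its correlations between different cubes come from $\nu$.
No mixing or Gibbs property is assumed.
As a consequence, the specific entropy is the only obstruction to converting one ergodic state into another by local unitaries with the help of a sparse resource (Corollary \ref{cor:conv}).

The proof replaces conditioning by purification.
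In Theorem \ref{thm:can} we show that the specific entropy of the canonical purification of a translation-invariant state equals the mutual information per site between a large cube and its complement.
In Theorem \ref{thm:pur} we show that an arbitrarily weak noise makes this quantity vanish.
Hence every translation-invariant state is a $w_1$ limit of marginals of translation-invariant states with zero entropy.
This step is specifically quantum, since an extension of a classical process never has smaller entropy, and it is the reason why the entropy of $\nu$ can be exactly zero.
A decoupling argument then turns the purification into the decomposition.

Two counterexamples show that the form of the theorem is forced.
In Theorem \ref{thm:exact} we construct an ergodic state whose entropy is not lowered by any translation-invariant extension.
It has no exact decomposition, not even with a core of small positive entropy, so the approximation in $w_1$ is necessary.
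In Theorem \ref{thm:ent} we construct an ergodic state with zero entropy that stays at distance at least $1/16$ from all the states that are separable across blocks, however large the blocks are.
Therefore $\nu$ cannot be taken classical.
The construction uses quantum codes of vanishing rate that can be concatenated infinitely many times while relative weights change only by a summable amount.

Section \ref{sec:defs} fixes the notation.
Sections \ref{sec:can} and \ref{sec:pur} deal with purifications, Section \ref{sec:main} with the decomposition, and Section \ref{sec:conv} with the conversion of states.
The counterexamples are in Sections \ref{sec:exact} and \ref{sec:ent}, and Section \ref{sec:persp} lists open problems.
Appendices \ref{app:W1} and \ref{app:QI} state the known results that we use, and Appendix \ref{app:aux} proves three auxiliary lemmas.

\subsection{Related approaches}

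The closest result is Austin's theorem \cite{Aus18}.
We take from it the idea of deleting a small fraction of the blocks in order to pass from the total correlation to its dual.
We do not use its concentration theorem.
Our result neither follows from Austin's nor contains it: his splitting is exact, while ours is approximate and has a quantum core even when $\omega$ is diagonal.
The entropy theory of operator algebras \cite{NS} studies exact conjugacy, which we do not address.
Ergodic states with equal entropy are known to be interconvertible by thermal operations \cite{Sag}, which may act on the whole system at once; the unitaries of Corollary \ref{cor:conv} have finite range.
Gibbs states of spin chains have recently been shown to be mixtures of states prepared in constant depth \cite{PSBM}, and Theorem \ref{thm:ent} shows that this fails for general ergodic states even approximately.
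Robust obstructions to shallow circuits in finite systems were found in Ref. \cite{EH}, and an obstruction for mixed states that is caused by translation symmetry in Ref. \cite{TGZ}.

The canonical purification of an infinite system goes back to Ref. \cite{Wor}.
In finite systems its entanglement is the reflected entropy \cite{DF}, which bounds from above the entanglement of purification \cite{THLD} and exceeds the mutual information by the Markov gap \cite{HPS}.
In this language, Theorem \ref{thm:can} says that the Markov gap between a cube and its complement is subextensive.
Lemma \ref{lem:markov} adapts the interpolation method of Refs. \cite{Wil15,JRSWW} to a recovery estimate in the Hilbert--Schmidt norm of the type studied in Ref. \cite{CV}.
The duality \eqref{eq:dual} is an instance of the duality of the conditional entropy for von Neumann algebras, recently applied to spin systems in Ref. \cite{LvL}; we give a finite-dimensional proof.
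The decoupling step follows Ref. \cite{ADHW}.
Theorem \ref{thm:exact} iterates an observation of Ref. \cite{CW} on symmetric states.
The codes of Theorem \ref{thm:ent} combine quantum Reed--Solomon codes \cite{GGB} with the graded protection of priority encoding \cite{ABELS}.

\section{States, entropy and distance on infinite lattices}\label{sec:defs}

Each site of $\Z^d$ carries a spin with Hilbert space $\mathbb{C}^q$, $q\ge2$, and $\cH_\Lambda$ is the Hilbert space of the spins in a finite set $\Lambda$.
A state $\rho$ on $\Gamma\subseteq\Z^d$ is a consistent family of density operators $\rho_\Lambda$ on the finite subsets of $\Gamma$, and convergence of states means convergence of all these marginals.
We write $\pi_\Gamma$ for the maximally mixed state and $0_\Gamma$ for the state with every spin in $|0\rangle$.
The marginals of a vector $\psi$ are those of $|\psi\rangle\langle\psi|$.

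Let $Q_L=\{0,\ldots,L-1\}^d$.
A state is \emph{$L$-periodic} if it is invariant under $L\Z^d$.
It is \emph{ergodic} if it is an extreme point of the set of the translation-invariant states.
The $L$-periodic states form a Choquet simplex, whose extreme points are characterized by clustering in mean \cite[Section 4.3]{BR}.

We use the usual notation $S(A)$, $S(A|B)$, $I(A:B)$ and $I(A:C|B)$ for entropies and mutual informations, with natural logarithms \cite{Wilde}.
For a finite $A\subset\Z^d$ we set
\begin{equation}
S(A|A^c)=\inf_{\Lambda\supseteq A}S(A|\Lambda\setminus A)\,,\qquad I(A:A^c)=S(A)-S(A|A^c)\le2|A|\ln q\,.
\end{equation}
The infimum runs over finite sets, and is a monotone limit by strong subadditivity.
Since $I(AB:C)\le I(A:BC)+I(B:AC)$, the function $A\mapsto I(A:A^c)$ is subadditive over disjoint unions.
For a mixture $\rho=\sum_ip_i\rho_i$ we have
\begin{equation}\label{eq:mix}
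I(A:B)_\rho\le H(p)+\sum_ip_i\,I(A:B)_{\rho_i}\,,
\end{equation}
and the Shannon entropy $H(p)$ can be omitted if all the $\rho_i$ have the same marginal on $A$.
Both claims follow by adding the label $i$ to the system $B$.

The $W_1$ norm of a traceless self-adjoint operator $\Delta$ on $\cH_\Lambda$ is \cite{DMTL}
\begin{equation}\label{eq:W1}
\|\Delta\|_{W_1}=\frac12\min\Big\{\sum_{x\in\Lambda}\|\Delta^{(x)}\|_1:\ \Delta=\sum_{x\in\Lambda}\Delta^{(x)},\ \Delta^{(x)}=\Delta^{(x)\dag},\ \Tr_x\Delta^{(x)}=0\Big\}\,.
\end{equation}
The Lipschitz constant $\|H\|_\Lip$ of an observable is the maximum over $x$ of twice the distance, in operator norm, from $H$ to the observables that act trivially on $x$.
For periodic states, the specific entropy and the specific quantum $W_1$ distance \cite{DT} are
\begin{equation}
s(\rho)=\lim_{n\to\infty}\frac{S(\rho_{Q_n})}{n^d}\,,\qquad w_1(\rho,\sigma)=\lim_{n\to\infty}\frac{\|\rho_{Q_n}-\sigma_{Q_n}\|_{W_1}}{n^d}\,.
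\end{equation}
For translation-invariant states, the first limit is an infimum and the second is a supremum.
On the $L$-periodic states, $s$ is affine and upper semicontinuous.

\section{The entropy of the canonical purification}\label{sec:can}

Given a finite system $X$, let $\bar X$ be a copy of it, and for an operator $Y$ on $X$ let $\kket{Y}=(Y\otimes\mathbb{I})\sum_i|i\rangle|i\rangle$.
The \emph{canonical purification} of a state $\rho$ of $X$ is $\kket{\rho^{1/2}}$.
Its marginals on $X$ and $\bar X$ are $\rho$ and the transpose of $\rho$.
The \emph{doubled lattice} has the two spins $x$ and $\bar x$ at each site $x$.

\begin{thm}[Entropy of the canonical purification]\label{thm:can}
Let $\omega$ be a translation-invariant state.
As the finite set $\Lambda$ increases to $\Z^d$, the canonical purification $\xi^\Lambda$ of $\omega_\Lambda$ converges to a translation-invariant state $\tilde\omega$ of the doubled lattice, and
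\begin{equation}
s(\tilde\omega)=\lim_{L\to\infty}\frac{I(Q_L:Q_L^c)_\omega}{L^d}\,.
\end{equation}
\end{thm}

\subsection{Proof of Theorem \ref{thm:can}}

The key step is the following lemma, whose bound depends on the dimension of $A$ only.

\begin{lem}\label{lem:markov}
Let $\rho$ be a state of a finite system $ABC$ with $\dim\cH_A=D\ge2$, and let $\xi$ and $\psi$ be the canonical purifications of $\rho$ and $\rho_{AB}$.
Then
\begin{equation}
\|\xi_{A\bar A\bar B}-\psi_{A\bar A\bar B}\|_1\le5\,\big(D\,I(A:C|B)_\rho\big)^{1/4}\,.
\end{equation}
\end{lem}

\begin{proof}
By continuity we can assume that $\rho$ is invertible.
Let $I=I(A:C|B)_\rho$.
The function
\begin{equation}
F(z)=\Tr\big[\rho^{1-z}\,\rho_{BC}^{z}\,\rho_B^{-z}\,\rho_{AB}^{z}\big]
\end{equation}
is entire and bounded on vertical strips, with $F(0)=1$ and $F'(0)=-I$.
For real $t$, the operator $V_t=\rho_{BC}^{1/2+it}\rho_B^{-1/2-it}$ satisfies $\Tr_C[V_t^\dag V_t]=\mathbb{I}_B$.
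Therefore $\|V_tY\|_2=\|Y\|_2$ for any operator $Y$ on $AB$.

We bound $F$ on three lines.
First, $|F(it)|\le1$, since $F(it)$ is the trace of $\rho$ times a unitary operator.
Second, the Cauchy--Schwarz inequality gives
\begin{equation}
|F(\tfrac12+it)|\le\|\rho^{1/2}\|_2\,\|V_t\,\rho_{AB}^{1/2+it}\|_2=1\,.
\end{equation}
Third, using $\rho_{AB}\le D\,\mathbb{I}_A\otimes\rho_B$,
\begin{equation}
|F(1+it)|\le\|\mathbb{I}_A\otimes\rho_{BC}^{1/2}\|_2\,\|V_t\,\rho_B^{-1/2}\rho_{AB}^{1+it}\|_2\le\sqrt D\,\|\rho_B^{-1/2}\rho_{AB}^{1/2}\|_\infty\le D\,.
\end{equation}
By the three-lines theorem, $|F|\le1$ for $0\le\mathrm{Re}\,z\le\frac12$ and $|F|\le D$ for $0\le\mathrm{Re}\,z\le1$.
Cauchy's estimate then gives $|F'|\le2D$ on the line $\mathrm{Re}\,z=\frac12$.

The function $u(z)=1-\mathrm{Re}\,F(z/2)$ is harmonic, bounded and nonnegative for $0\le\mathrm{Re}\,z\le1$.
Dropping the contribution of the left boundary in the Poisson formula for the strip, we get for $0<\theta<1$
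\begin{equation}
u(\theta)\ge\int_{\mathbb{R}}\frac{\sin\pi\theta}{2(\cosh\pi t+\cos\pi\theta)}\,u(1+it)\,dt\,.
\end{equation}
We divide by $\theta$ and let $\theta\to0$.
By Fatou's lemma,
\begin{equation}
\frac I2\ge\int_{\mathbb{R}}\frac{\pi\,u(1+it)}{2(\cosh\pi t+1)}\,dt\ge\frac19\int_{-1}^1u(1+it)\,dt\ge\frac{u(1)^2}{9D}\,,
\end{equation}
where the last step uses $u(1+it)\ge u(1)-D|t|$ and $u(1)\le2\le D$.

Finally, let $\psi'=\kket{V_0\,\rho_{AB}^{1/2}}$.
This vector is obtained from $\psi$ by an isometry from $B$ to $BC\bar C$, so it has the same marginal as $\psi$ on $A\bar A\bar B$.
Moreover, $\langle\xi|\psi'\rangle=F(1/2)$, so $\|\xi-\psi'\|^2=2u(1)$.
The trace norm in the claim is at most $2\|\xi-\psi'\|\le2\sqrt2\,(9DI/2)^{1/4}\le5(DI)^{1/4}$.
\end{proof}

We now prove the theorem.
Let $A\subseteq Q\subseteq\Lambda$ be finite, and let
\begin{equation}
\eta_A(Q)=S(A|Q\setminus A)_\omega-S(A|A^c)_\omega\ge I(A:\Lambda\setminus Q\,|\,Q\setminus A)_\omega\,.
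\end{equation}
For fixed $A$, $\eta_A(Q)$ decreases to zero as $Q$ increases to $\Z^d$.
Lemma \ref{lem:markov} with $B=Q\setminus A$ and $C=\Lambda\setminus Q$ gives
\begin{equation}\label{eq:cauchy}
\|\xi^\Lambda_{A\bar Q}-\xi^Q_{A\bar Q}\|_1\le5\big(q^{|A|}\,\eta_A(Q)\big)^{1/4}\,.
\end{equation}
Hence the marginals $\xi^\Lambda_{A\bar A}$ form a Cauchy net, and the limit $\tilde\omega$ exists.
It is translation invariant because the limit is taken over all finite sets.
The bound \eqref{eq:cauchy} also holds with $\tilde\omega$ in place of $\xi^\Lambda$.
Since $\xi^Q$ is pure, $S(A|\bar Q)_{\xi^Q}=-S(A|Q\setminus A)_\omega$.
The continuity of the conditional entropy (Proposition \ref{prop:AF}) then gives
\begin{equation}\label{eq:dual}
S(A|\bar Q)_{\tilde\omega}\ \searrow\ -S(A|A^c)_\omega\qquad\text{as }Q\nearrow\Z^d\,.
\end{equation}

Let $A$ be a cube.
On one hand, \eqref{eq:dual} implies
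\begin{equation}\label{eq:low}
S(A\bar A)_{\tilde\omega}=S(A)_\omega+S(A|\bar A)_{\tilde\omega}\ge I(A:A^c)_\omega\,.
\end{equation}
On the other hand, let $\Lambda$ be a large cube tiled by translates $A_j$ of $A$.
By strong subadditivity,
\begin{equation}
S(\Lambda\bar\Lambda)_{\tilde\omega}\le S(\Lambda)_\omega+\sum_jS(A_j|\bar\Lambda)_{\tilde\omega}\,.
\end{equation}
For a fixed $Q$, all but a vanishing fraction of the terms of the sum are at most $S(A|\bar Q)_{\tilde\omega}$, and the others are at most $|A|\ln q$.
Letting first $\Lambda$ and then $Q$ increase, we get
\begin{equation}\label{eq:up}
s(\tilde\omega)\le s(\omega)-\frac{S(A|A^c)_\omega}{|A|}\le\frac{I(A:A^c)_\omega}{|A|}\,.
\end{equation}
The theorem follows from \eqref{eq:low} and \eqref{eq:up}.\qed

\section{Purifications with zero entropy}\label{sec:pur}

The entropy $s(\tilde\omega)$ can be positive, as we will see in Section \ref{sec:exact}.
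However, it can always be removed by an arbitrarily small perturbation of $\omega$.

\begin{thm}[Density of the states with a purification of zero entropy]\label{thm:pur}
For any translation-invariant state $\omega$ and any $\epsilon>0$ there is a translation-invariant state $\rho$ with $w_1(\omega,\rho)\le\epsilon$ and $s(\tilde\rho)=0$.
\end{thm}

\begin{proof}
Assume $\epsilon<1$.
For $k\ge1$ let $r_k=2^{-k}\epsilon$, and choose integers $\ell_1<\ell_2<\cdots$, each dividing the next, such that
\begin{equation}\label{eq:ell}
S(Q_{\ell_k})_\omega\le\big(s(\omega)+r_k/k\big)\,\ell_k^d\,.
\end{equation}
Let $o_k\in\Z^d/\ell_k\Z^d$ be uniformly distributed offsets with $o_{k+1}\equiv o_k$ modulo $\ell_k$.
The sets $Q_{\ell_k}+o_k+\ell_kz$, $z\in\Z^d$, are the \emph{cubes of level $k$}.
We mark each cube of level $k$ with probability $r_k$, independently of everything else.
Let $E_k$ be the union of the marked cubes of level $k$, let $E=\bigcup_kE_k$, and define
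\begin{equation}
\rho=\E\big[\omega_{E^c}\otimes\pi_E\big]\,.
\end{equation}
This state is translation invariant, and Proposition \ref{prop:W1}(2) gives $w_1(\omega,\rho)\le\mathbb{P}(0\in E)\le\epsilon$.

Fix $k$, condition on $o_k=o$, and let $B$ be a cube of level $k$.
We claim that for any finite $\Lambda$
\begin{equation}\label{eq:erase}
\E\,I\big(B:\Lambda\setminus(B\cup E_k)\big)_\omega\le|B|/k\,.
\end{equation}
To prove this, we reveal the cubes in a random order, as in Ref. \cite{Kie}.
Let $\Gamma$ be a large cube made of the cubes $B_1,\ldots,B_m$ of level $k$.
Let $t_1,\ldots,t_m$ be independent and uniform in $[0,1]$, and let $B_j$ be marked iff $t_j>1-r_k$.
In that case all the unmarked cubes have a smaller label.
By the chain rule,
\begin{equation}
m\,S(B)_\omega-S(\Gamma)_\omega=\sum_jI\Big(B_j:\bigcup_{t_i<t_j}B_i\Big)_\omega\ge\sum_j1_{\{t_j>1-r_k\}}\,I\big(B_j:\Gamma\setminus(B_j\cup E_k)\big)_\omega\,.
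\end{equation}
The left-hand side is at most $m\,r_k|B|/k$ by \eqref{eq:ell}.
The set $\Gamma\setminus(B_j\cup E_k)$ is independent of $t_j$.
For all but $o(m)$ indices $j$, the translation that maps $B$ to $B_j$ maps $\Lambda$ into $\Gamma$.
Taking the expectation and letting $m\to\infty$ gives \eqref{eq:erase}.

Let $\rho^o$ be the state $\rho$ conditioned on $o_k=o$.
We further condition on whether $B$ lies in a marked cube of level larger than $k$.
If it does, $B$ is uncorrelated with the rest of the lattice.
If it does not, $E\cap B$ and $E\setminus B$ are independent.
The conditioned state is then obtained from $\E[\omega_{(E_k\setminus B)^c}\otimes\pi_{E_k\setminus B}]$ by a channel on $B$ and an independent replacement of random spins of $B^c$.
The data-processing inequality, the two forms of \eqref{eq:mix}, and \eqref{eq:erase} give
\begin{equation}
I(B:B^c)_{\rho^o}\le\ln2+|B|/k\,.
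\end{equation}

Finally, we split $Q_L$ into complete cubes of level $k$ and $O(\ell_kL^{d-1})$ single sites, and use the subadditivity of $A\mapsto I(A:A^c)$.
By \eqref{eq:mix}, averaging over $o$ adds at most $d\ln\ell_k$.
Theorem \ref{thm:can} then gives $s(\tilde\rho)\le\ell_k^{-d}\ln2+1/k$, and $k$ is arbitrary.
\end{proof}

\section{The Pinsker decomposition}\label{sec:main}

For $X\subseteq Q_L$ we write $X^\infty=X+L\Z^d$.
Given a unitary operator $U$ on $\cH_{Q_L}$, we denote by $\mathcal{U}$ the map on states that applies $U$ in each cube $Q_L+Lz$.
It can be implemented by a circuit of nearest-neighbor gates with finite depth.

\begin{thm}[Pinsker decomposition]\label{thm:main}
Let $\omega$ be an ergodic state, let $\alpha=s(\omega)/\ln q$, and let $\epsilon>0$.
For every sufficiently large $L$ there exist
\begin{enumerate}
\item a partition $Q_L=K\cup N\cup Z$ with $|K|\le\epsilon L^d$, $|N|\le\alpha L^d$ and $|Z|\le(1-\alpha)L^d$;
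\item an $L$-periodic state $\nu$ on $K^\infty$ with zero specific entropy;
\item a unitary operator $U$ on $\cH_{Q_L}$,
\end{enumerate}
such that
\begin{equation}
w_1\Big(\omega,\ \mathcal{U}\big(\nu\otimes\pi_{N^\infty}\otimes0_{Z^\infty}\big)\Big)\le\epsilon\,.
\end{equation}
\end{thm}

\begin{rem}
The specific entropy of the product state $\pi_{N^\infty}\otimes0_{Z^\infty}$ is within $\epsilon\ln q$ of $s(\omega)$.
Averaging over the $L^d$ positions of the grid gives a translation-invariant approximation with the same error.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}

We say that a state of $n$ spins is \emph{$(s,\delta)$-flat} if its eigenvalues in $[e^{-(s+\delta)n},e^{-(s-\delta)n}]$ add up to at least $1-\delta$.
The following lemma builds the decomposition in one block.
It is essential that it preserves the correlations with an arbitrary reference system.

\begin{lem}\label{lem:block}
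Let $0<\delta<1$, and let $n$ be sufficiently large in terms of $\delta$ and $q$.
Let $A$ and $\bar A$ consist of $n$ spins each, and let $B$ consist of $b$ spins, with $b\ln q\ge3\delta n$.
Let $\Omega$ be a state of $A\bar A$ such that $S(\Omega)\le\delta^2n$ and $\Omega_{\bar A}$ is $(s,\delta)$-flat, where $s=\alpha\ln q$ and $0\le\alpha\le1$.
Then there are a set $N\subseteq A$ with $\alpha n-b\le|N|\le\alpha n$, a channel $\mathcal{C}$ from $A\bar A$ to $B$, and a unitary operator $U$ on $AB$, such that the channel
\begin{equation}
\mathcal{T}(X)=\Tr_B\big[U\big(\mathcal{C}(X)\otimes\pi_N\otimes0_{A\setminus N}\big)U^\dag\big]
\end{equation}
satisfies $\|(\mathcal{T}\otimes\mathrm{id}_R)(\Omega')-\Omega'_{AR}\|_1\le8\sqrt\delta$ for every state $\Omega'$ of $A\bar AR$ that extends $\Omega$.
\end{lem}

\begin{proof}
Every extension is obtained from a purification by a channel on $R$, so it suffices to consider a purification $\Psi$.
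Let $P$ be the spectral projector of $\Omega$ for the eigenvalues not smaller than $e^{-\delta n}$.
Its rank is $k\le e^{\delta n}\le q^b$, and Markov's inequality gives $\|\Psi-P\Psi\|^2\le\delta$.
By the Schmidt decomposition, $P\Psi=P_R\Psi$ for a projector $P_R$ on $R$ of rank $k$.
Let $J$ be an isometry from the range of $P$ to $\cH_B$, and define
\begin{equation}
\mathcal{C}(X)=JPXPJ^\dag+\Tr[(\mathbb{I}-P)X]\,0_B\,.
\end{equation}

Let $\Pi$ be the spectral projector of $\Omega_{\bar A}$ for the eigenvalues in $[e^{-(s+\delta)n},e^{-(s-\delta)n}]$, and let $\Psi'=\Pi P_R\Psi$.
Then $\|\Psi-\Psi'\|\le2\sqrt\delta$ and $\Psi'_{\bar A}\le\Pi\,\Omega_{\bar A}\Pi\le e^{-(s-\delta)n}\,\Pi$.
It follows that
\begin{equation}\label{eq:minent}
\Psi'_{\bar AR}\le k\,\Psi'_{\bar A}\otimes P_R\le e^{(3\delta-s)n}\,\Pi\otimes\frac{P_R}{k}\,.
\end{equation}

Let $m$ be the smallest nonnegative integer with $q^{m+b}\ge e^{(s+\delta)n}$.
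For $n$ large we have $\alpha n-b\le m\le\alpha n$.
Let $N\subseteq A$ have $m$ sites, and let $G$ be a further system of $m$ spins.
The range of $\Pi$ embeds in $\cH_B\otimes\cH_G$.
If $m\ge1$, the minimality of $m$ gives
\begin{equation}
e^{(3\delta-s)n}\,q^{m-b}\le q\,e^{4\delta n}\,q^{-2b}\le q\,e^{-2\delta n}\le\delta^2\,.
\end{equation}
By \eqref{eq:minent} and the decoupling theorem (Proposition \ref{prop:dec}), there is an isometry $V$ from the range of $\Pi$ to $\cH_B\otimes\cH_G$ such that the vector $x=V\Psi'$ of $ABGR$ satisfies
\begin{equation}
\|x_{GR}-\pi_G\otimes\Psi'_R\|_1\le\delta\,.
\end{equation}
For $m=0$ this holds trivially.

Let $\Phi_{NG}$ be a maximally entangled vector, and consider the vector of $ABGR$
\begin{equation}
y=JP\Psi\otimes\Phi_{NG}\otimes|0\rangle_{A\setminus N}\,.
\end{equation}
We have $y_{GR}=\pi_G\otimes(P_R\Psi)_R$.
The operator $(P_R\Psi)_R-\Psi'_R$ is positive with trace at most $\delta$, so $\|x_{GR}-y_{GR}\|_1\le2\delta$.
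By Uhlmann's theorem (Proposition \ref{prop:Uhl}) there is a unitary operator $U$ on $AB$ with $\|x-Uy\|\le\sqrt{2\delta}$.

We now compare the marginals on $AR$.
We have $\|\Psi_{AR}-\Psi'_{AR}\|_1\le4\sqrt\delta$, $\Psi'_{AR}=x_{AR}$, and $\|x_{AR}-(Uy)_{AR}\|_1\le2\sqrt{2\delta}$.
Moreover, $(Uy)_{AR}$ differs from $(\mathcal{T}\otimes\mathrm{id})(\Psi)$ only by the contribution of the second term of $\mathcal{C}$, which has trace norm at most $\delta$.
The sum of the three errors is at most $8\sqrt\delta$.
\end{proof}

We can now prove the theorem.
Fix a small $\gamma>0$ and let $\delta=\gamma/20$.
By Theorem \ref{thm:pur} and Lemma \ref{lem:flat}, there is a translation-invariant state $\rho$ with $w_1(\omega,\rho)\le\gamma$ and $s(\tilde\rho)=0$, whose marginals on all large cubes are $(s(\omega),\delta)$-flat.

Let $A=Q_{\lfloor(1-\gamma)L\rfloor}$ and $n=|A|$.
Let $B$ and $B'$ be disjoint subsets of $Q_L\setminus A$ with $b=\lfloor(L^d-n)/2\rfloor$ sites each.
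For $L$ large we have
\begin{equation}
L^d-n\le2d\gamma L^d\,,\qquad b\ln q\ge3\delta n\,,\qquad S(A\bar A)_{\tilde\rho}\le\delta^2n\,.
\end{equation}
Since $\tilde\rho_{\bar A}$ and $\rho_A$ have the same spectrum, Lemma \ref{lem:block} applies to $\Omega=\tilde\rho_{A\bar A}$, and provides $N$, $\mathcal{C}$ and $U$.
We extend $U$ by the identity to $Q_L$.

Let $\nu^0$ be the $L$-periodic state on $B^\infty$ obtained from $\tilde\rho$ by applying $\mathcal{C}$ in every cube.
We regard it as a translation-invariant state of a lattice whose sites are the translates of $B$.
Theorem \ref{thm:pur} on this lattice gives a state $\nu^1$ at distance at most $\gamma$ from $\nu^0$ with $s(\tilde\nu^1)=0$.
We place $\tilde\nu^1$ on $(B\cup B')^\infty$, with $B'$ in the role of $\bar B$.
Let $Z$ be a subset of $A\setminus N$ with $\max\{0,n-|N|-b\}$ sites, and let $K=Q_L\setminus(N\cup Z)$.
Then
\begin{equation}
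|N|\le\alpha L^d\,,\qquad|Z|\le(1-\alpha)L^d\,,\qquad|K|\le L^d-n+b\le3d\gamma L^d\,.
\end{equation}
We define $\nu$ as $\tilde\nu^1$ on $(B\cup B')^\infty$ and $|0\rangle$ on the other sites of $K^\infty$, so that $\nu$ has zero specific entropy.
Let $\sigma=\mathcal{U}(\nu\otimes\pi_{N^\infty}\otimes0_{Z^\infty})$.

It remains to bound $w_1(\rho,\sigma)$.
Let $\Gamma$ be a cube made of $m$ cubes of the grid, let $A_1,\ldots,A_m$ be the translates of $A$ in $\Gamma$, and let $\mathbf{A}$ be their union.
The state $\rho_{\mathbf A}$ is obtained from $\tilde\rho_{\mathbf A\bar{\mathbf A}}$ by tracing out each $\bar A_i$.
We replace these partial traces by $\mathcal{T}$, one at a time.
The $i$-th replacement changes the state by an operator whose partial trace over $A_i$ vanishes, and whose trace norm is at most $8\sqrt\delta$ by Lemma \ref{lem:block}.
Proposition \ref{prop:W1}(2) gives
\begin{equation}
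\big\|\rho_{\mathbf A}-\mathcal{T}^{\otimes m}(\tilde\rho_{\mathbf A\bar{\mathbf A}})\big\|_{W_1}\le8\sqrt\delta\,nm\,.
\end{equation}
The states $\mathcal{T}^{\otimes m}(\tilde\rho_{\mathbf A\bar{\mathbf A}})$ and $\sigma_{\mathbf A}$ are the images of the marginals of $\nu^0$ and $\nu^1$ under the same tensor product of channels from $B$ to $A$.
By Proposition \ref{prop:W1}(3), their $W_1$ distance is at most $2n\gamma m$.
Finally, replacing the spins of $\Gamma\setminus\mathbf A$ by maximally mixed spins in both $\rho$ and $\sigma$ costs at most $2m(L^d-n)$.
Altogether,
\begin{equation}
w_1(\omega,\sigma)\le\gamma+8\sqrt\delta+2\gamma+4d\gamma\,,
\end{equation}
and the theorem follows by choosing $\gamma$ small.\qed

\section{Conversion between ergodic states}\label{sec:conv}

\begin{defn}
Let $\omega$ and $\omega'$ be translation-invariant states of the same spin system.
We say that $\omega$ is \emph{convertible} into $\omega'$ if the following holds for any $\epsilon>0$.
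For some $M$, we can attach at most $\epsilon M^d$ auxiliary spins to each cube $Q_M+Mz$, in a periodic state with zero specific entropy that is independent of $\omega$.
We then apply the same unitary operator to each cube together with its auxiliary spins, and discard the auxiliary spins.
The resulting state is at $w_1$ distance at most $\epsilon$ from $\omega'$.
\end{defn}

\begin{cor}[The specific entropy is a complete invariant]\label{cor:conv}
Let $\omega$ and $\omega'$ be ergodic.
Then $\omega$ is convertible into $\omega'$ iff $s(\omega)=s(\omega')$.
\end{cor}

\begin{proof}
A conversion changes the specific entropy by at most $\epsilon\ln q$, so the condition is necessary by Proposition \ref{prop:cont}.

Conversely, let $s(\omega)=s(\omega')=\alpha\ln q$, and let $L$, $K$, $N$, $Z$, $\nu$ and $U$ be given by Theorem \ref{thm:main} for $\omega'$ and $\epsilon/2$.
Fix a small $\eta>0$ and a large multiple $M$ of $L$.
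The bounds on $|N|$ and $|Z|$ allow us to choose a set $T\subseteq Q_M$ with $\lceil\min\{1,\alpha+\eta\}M^d\rceil$ sites that contains $N^\infty\cap Q_M$ and at most $\eta M^d+1$ sites of $Z^\infty$.
By Proposition \ref{prop:SM}, there is a unitary operator on $Q_M$ after which all the spins of $Q_M\setminus T$ are in $|0\rangle$ with probability $1-\kappa$, where $\kappa\to0$ as $M\to\infty$.
Let $\rho$ be the state obtained from $\omega$ by applying it in each cube.

Let $\varphi$ be the $M$-periodic product state that equals $\pi$ on the sites of $T$ and $(1-\eta)|0\rangle\langle0|+\eta\,\pi$ on the others.
For any cube $\Gamma$ made of cubes of side $M$ we have $S(\rho_\Gamma)=S(\omega_\Gamma)\ge\alpha|\Gamma|\ln q$, and hence
\begin{equation}
\frac{S(\rho_\Gamma\|\varphi_\Gamma)}{|\Gamma|}\le\big(\eta+M^{-d}\big)\ln q-\ln(1-\eta)+\kappa\ln\frac q\eta\,.
\end{equation}
For $M$ large, Marton's inequality (Proposition \ref{prop:W1}(4)) gives $w_1(\rho,\varphi)=O(\sqrt\eta)$.
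Therefore the marginal of $\rho$ on $(N\cup Z)^\infty$ is at distance $O(\sqrt\eta)$ per site from $\pi_{N^\infty}\otimes0_{Z^\infty}$.
We now swap the spins of $K^\infty$ with auxiliary spins in the state $\nu$, and apply $\mathcal{U}$.
By Proposition \ref{prop:W1}(3), the result is at distance at most $\epsilon/2+O(L^d\sqrt\eta)$ from $\omega'$.
Since $\eta$ was chosen after $L$, the claim follows.
\end{proof}

\section{Failure of the exact decomposition}\label{sec:exact}

In this section and in the next one we take $d=1$.
An \emph{extension} of $\omega$ is a state of a chain with an additional finite-dimensional spin at each site, whose marginal on the original spins is $\omega$.

\begin{thm}[An entropy that cannot be purified]\label{thm:exact}
There is an ergodic state $\omega$ of the qubit chain with $s(\omega)>0$ such that every translation-invariant extension $\Omega$ of $\omega$ has $s(\Omega)\ge s(\omega)$.
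\end{thm}

\begin{rem}
Suppose that this state has the form $\mathcal{U}(\nu\otimes\beta)$, with $\nu$ periodic and $\beta$ a periodic product state.
Purifying each spin of $\beta$ and averaging over translations gives an extension with specific entropy $s(\omega)-s(\beta)$.
Hence $\beta$ is pure and $\nu$ carries all the entropy.
Thus neither Theorem \ref{thm:pur} nor Theorem \ref{thm:main} holds with zero error, even if zero entropy is relaxed to small entropy.
\end{rem}

\begin{proof}
Let $\cV_0=\mathbb{C}^2$, and let $\cV_k$ be the symmetric subspace of $\cV_{k-1}\otimes\cV_{k-1}$, which lives on $P_k=2^k$ sites.
We have $\dim\cV_1=3$ and $\dim\cV_k\ge(\dim\cV_{k-1})^2/2$.
Lemma \ref{lem:hier} provides an ergodic state $\omega\in\bigcap_k\cF_k$ with $s(\omega)\ge\frac12\ln\frac32$, where $\cF_k$ is the convex hull of the faces $\cF_{k,x}$ defined there.

Let $\Omega$ be a translation-invariant extension, and fix $k\ge1$.
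The $P_k$-periodic states of the enlarged chain with marginal in $\cF_k$ form a closed face.
Its extreme points cluster in mean, so their marginals are extreme and belong to some $\cF_{k,x}$.
By the Krein--Milman theorem, $\Omega=\sum_xp_x\Omega^x$, where each $\Omega^x$ is $P_k$-periodic and has marginal $\omega^x\in\cF_{k,x}$.

Let $B_1$ and $B_2$ be the two halves of $[x,x+P_k)$, and let $B_1'$ and $B_2'$ be the corresponding additional spins.
In the state $\Omega^x$, the system $B_1B_2$ is supported on the symmetric subspace, so $S(B_1B_1')=S(B_2B_1')$.
Weak monotonicity gives
\begin{equation}
2S(B_1B_1')=S(B_1B_1')+S(B_2B_1')\ge S(B_1)+S(B_2)\ge P_k\,s(\omega^x)\,,
\end{equation}
and the same bound holds for $B_2B_2'$.
Let $I_y$ denote all the spins of the enlarged chain in $[y,y+\ell)$.
We cut each half into intervals of length $\ell$ and at most $2\ell$ single sites, and average over the $\ell$ possible ways of doing so.
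This gives
\begin{equation}
P_k\,s(\omega^x)\le S(B_1B_1')_{\Omega^x}+S(B_2B_2')_{\Omega^x}\le\frac1\ell\sum_{y=0}^{P_k-1}S(I_y)_{\Omega^x}+C\ell\,,
\end{equation}
where $C$ depends only on the local dimension.
We average over $x$, using that $s$ is affine and $S$ is concave, and obtain $s(\omega)\le S(I_0)_\Omega/\ell+C\ell/P_k$.
The claim follows by letting $k\to\infty$ and then $\ell\to\infty$.
\end{proof}

\section{Entanglement at every scale}\label{sec:ent}

A state of the chain is \emph{$L$-separable} if each of its marginals on an interval is a mixture of states that are products across a partition into intervals of length at most $L$.
The partition may depend on the term of the mixture.

\begin{thm}[A state far from all block-separable states]\label{thm:ent}
For a suitable $q$ there is an ergodic state $\omega$ with $s(\omega)=0$ such that, for every $L$ and every $L$-separable state $\sigma$,
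\begin{equation}
\liminf_{n\to\infty}\frac{\|\omega_{[0,n)}-\sigma_{[0,n)}\|_{W_1}}{n}\ge\frac1{16}\,.
\end{equation}
\end{thm}

\begin{rem}
If the state $\nu$ of Theorem \ref{thm:main} is separable across the cubes, and in particular if it is diagonal, then $\mathcal{U}(\nu\otimes\pi_{N^\infty}\otimes0_{Z^\infty})$ is $L$-separable.
Hence the core of this $\omega$ must be entangled for every $L$, as soon as $\epsilon<1/16$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:ent}}

A \emph{register} is a group of qubits.
For a Pauli operator $\mathsf X^u$ or $\mathsf Z^u$ on a system of registers, $|u|$ is the number of registers on which it acts nontrivially.
The relative distance of a quantum code is at most about $1/2$, so ordinary concatenation loses a constant factor at each level.
The following code avoids this loss by protecting different logical registers to different degrees.

\begin{lem}\label{lem:code}
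Let $n$ divide $M$ and let $2^b\ge M$.
There is a CSS code on $M$ registers of $nb$ qubits that encodes $n$ registers of $bM/n$ qubits and has the following property.
If $\mathsf X^u$ preserves the code space, it acts on it as a logical operator $\mathsf X^{u'}$ with
\begin{equation}
\frac{|u'|}{n}\le\frac{|u|}{M}+\frac1n\,.
\end{equation}
The same holds with $\mathsf Z$ in place of $\mathsf X$.
\end{lem}

\begin{proof}
Let $\mathbb F$ be the field with $2^b$ elements, and let $\{0\}=C_0\subset C_1\subset\cdots\subset C_n=\mathbb F^M$ be nested Reed--Solomon codes with $\dim C_i=iM/n$.
We split each register into $n$ layers of $b$ qubits.
The $i$-th layers of the $M$ registers encode the $i$-th logical register, whose basis vectors are the uniform superpositions over the cosets of $C_{i-1}$ in $C_i$.

If $\mathsf X^u$ preserves the code and acts nontrivially on the $i$-th logical register, the $i$-th layer of $u$ is a nonzero word of $C_i$.
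Therefore $|u|>(n-i)M/n$.
If $\mathsf Z^u$ does so, the $i$-th layer of $u$, identified with a vector of $\mathbb F^M$ through the trace form, is a nonzero word of $C_{i-1}^\perp$.
The dual of a Reed--Solomon code is maximum distance separable, so $|u|>(i-1)M/n$.
Either inequality holds for at most $n|u|/M+1$ values of $i$.
\end{proof}

\paragraph{Construction.}
Let $n_0=L_0=1$, and set
\begin{equation}
n_{k+1}=2^{k+5}\,,\qquad a_k=2^{2k+9}\,,\qquad M_k=2^{2k+13}\,,\qquad L_{k+1}=\frac{M_k}{n_k}L_k\,,\qquad P_k=2L_k\,.
\end{equation}
We define a CSS code $\cK_k$ on $L_k$ sites that encodes $n_k$ registers of $2a_k$ qubits.
Each logical register is split into two halves, which we call its \emph{link} and its \emph{carry}.
We take $q=2^{2a_0}$, and let $\cK_0$ be the whole space of one site, regarded as one register.

Given $\cK_k$, let $\cV_k\subset\cK_k\otimes\cK_k$ be the subspace in which, for each $i$, the $i$-th links of the two blocks are in the maximally entangled state proportional to $\sum_c|c\rangle|c\rangle$.
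The space $\cV_k^{\otimes L_{k+1}/P_k}$ encodes $M_k$ carries.
Let $\cK_{k+1}$ be the subspace in which these carries belong to the code of Lemma \ref{lem:code} with $M=M_k$, $n=n_{k+1}$ and $b=2^{k+4}$.
This is consistent, since $nb=a_k$, $2^b\ge M$ and $bM/n=2a_{k+1}$.

At each step, $\ln\dim\cK_k/L_k$ is multiplied by $1/(2n_{k+1})$.
Lemma \ref{lem:hier}, applied to the spaces $\cV_k$, gives an ergodic state $\omega\in\bigcap_k\cF_k$ with $s(\omega)=0$.

If $\mathsf X^u$ preserves $\cK_{k+1}$, it commutes with all the stabilizers.
Hence its restriction to each block of $L_k$ sites preserves $\cK_k$, and its logical action on the carries preserves the code of Lemma \ref{lem:code}.
By induction, any $\mathsf X^u$ that preserves $\cK_k$ acts as a logical $\mathsf X^{u'}$ with
\begin{equation}\label{eq:weight}
\frac{|u'|}{n_k}\le\frac{|u|}{L_k}+\sum_{j=1}^k\frac1{n_j}\le\frac{|u|}{L_k}+\frac1{16}\,,
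\end{equation}
and the same holds for $\mathsf Z^u$.

\paragraph{Distance from the product states.}
Let $h$ be the distance operator of $\cV_k$ (Proposition \ref{prop:dist}).
Since $\cV_k$ is a stabilizer code, $h$ is a function of the syndrome: its value is the least number of sites in the support of a Pauli operator with that syndrome.
We claim that any state $\phi$ that is a product across the two blocks satisfies
\begin{equation}\label{eq:prod}
\phi(h)\ge P_k/16\,.
\end{equation}

In each block $j=1,2$, we measure the syndrome of $\cK_k$ and apply a Pauli correction $G_j$ of minimum weight.
We then test, for each $i$, whether the $i$-th links are in the prescribed maximally entangled state.
The corrected state is separable, so each test fails with probability at least $1-2^{-a_k}\ge3/4$.

Pauli corrections only change known signs, so this procedure is equivalent to measuring the whole syndrome of $\cV_k$ in $\phi$.
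Let $E_1\otimes E_2$ be a Pauli operator of minimum weight with the observed syndrome, and let $e_j$ be the weight of $E_j$.
Then $e_1+e_2$ is the observed value of $h$.
The operator $G_jE_j$ preserves $\cK_k$ and has weight at most $2e_j$.
Applying \eqref{eq:weight} to its $\mathsf X$ and $\mathsf Z$ parts, we see that it acts nontrivially on at most $n_k(4e_j/L_k+1/8)$ logical registers.
The $i$-th test is passed if neither $G_1E_1$ nor $G_2E_2$ affects the $i$-th register.
Taking the expectation of the fraction of failed tests gives $3/4\le4\phi(h)/L_k+1/4$, which is \eqref{eq:prod}.

\paragraph{Conclusion.}
Let $\phi$ be a product across intervals of length at most $L$.
Replacing at most one of these intervals by maximally mixed spins makes it a product across the two blocks.
Since $\|h\|_\Lip\le1$, we get $\phi(h)\ge P_k/16-L$.
The state $\omega$ is a mixture of states in the faces $\cF_{k,x}$, and a state of $\cF_{k,x}$ gives zero expectation to the translates of $h$ by $x+P_k\Z$.
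By Lemma \ref{lem:min}, the lower limit in the theorem is at least $1/16-L/P_k$.
The claim follows by letting $k\to\infty$.\qed

\section{Perspectives}\label{sec:persp}

Theorem \ref{thm:main} reduces the large-scale structure of an ergodic state to that of a sparse state with zero entropy.
We leave the following questions open.
\begin{enumerate}
\item Our proof gives no bound on $L$, which depends on how fast the entropies of $\omega$ converge.
For equilibrium states of finite-range interactions one can ask whether $L$ can be taken polynomial in $1/\epsilon$ and in the inverse temperature.
\item Theorem \ref{thm:ent} identifies a form of long-range entanglement that survives both classical mixing and the modification of a positive fraction of the spins.
We do not know whether it can occur in the equilibrium states of a finite-range interaction, or in a gapped ground state.
\item The proofs use only entropy inequalities and the tiling of $\Z^d$ by cubes, which suggests an extension to amenable groups.
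\end{enumerate}

\appendix

\section{Known properties of the \texorpdfstring{$W_1$}{W1} distance}\label{app:W1}

\begin{prop}\label{prop:W1}
Let $\rho$ and $\sigma$ be states of a finite set of spins $\Lambda$.
\begin{enumerate}
\item We have $\Tr[(\rho-\sigma)H]\le\|H\|_\Lip\|\rho-\sigma\|_{W_1}$ for any observable $H$.
The $W_1$ distance does not increase under partial traces, and does not change if both states are tensored with the same state.
\item If $\Delta$ is self-adjoint and $\Tr_X\Delta=0$, then $\|\Delta\|_{W_1}\le|X|\,\|\Delta\|_1$.
Replacing the spins of $X$ by maximally mixed spins moves a state by at most $|X|$.
\item Let $\Lambda$ be partitioned into blocks, and let each block undergo a channel whose output consists of at most $n$ spins.
Then the $W_1$ distance is multiplied by at most $2n$.
\item If $\sigma$ is a product state, then $\|\rho-\sigma\|_{W_1}^2\le\frac{|\Lambda|}2S(\rho\|\sigma)$.
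\end{enumerate}
\end{prop}

Items 1, 2 and 4 are from Ref. \cite{DMTL}; the second claim of item 2 follows by replacing one spin at a time.
For item 3, apply the channels to an optimal decomposition in \eqref{eq:W1}.
The image of $\Delta^{(x)}$ has vanishing partial trace over one output block, and item 2 applies.

\begin{prop}[{\cite[Theorem 9.1]{DT}}]\label{prop:cont}
Let $h_2$ be the binary entropy, and let $w=\|\rho-\sigma\|_{W_1}/|\Lambda|$.
Then $|S(\rho)-S(\sigma)|\le|\Lambda|\,\big(h_2(w)+w\ln(q^2-1)\big)$.
\end{prop}

\begin{prop}[{\cite[Proposition 9.1 and its proof]{DT}}]\label{prop:dist}
For a nonzero subspace $\cV\subseteq\cH_\Lambda$, let $\cV^{(j)}$ be the span of the images of $\cV$ under the operators that act on at most $j$ sites.
The \emph{distance operator} of $\cV$, which is zero on $\cV$ and equals $j$ on $\cV^{(j)}\ominus\cV^{(j-1)}$, has Lipschitz constant at most $1$.
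\end{prop}

\section{Known results of quantum information theory}\label{app:QI}

\begin{prop}[Continuity of the conditional entropy \cite{AF}]\label{prop:AF}
The conditional entropy $S(A|B)$ is uniformly continuous in the trace norm, with a modulus of continuity that depends only on $\dim\cH_A$.
\end{prop}

\begin{prop}[Shannon--McMillan theorem \cite{BKSS}]\label{prop:SM}
Let $\omega$ be ergodic and let $\eta>0$.
For every sufficiently large cube $A$ there is a subspace of $\cH_A$ with dimension at most $e^{(s(\omega)+\eta)|A|}$ to which $\omega_A$ gives probability at least $1-\eta$.
\end{prop}

\begin{prop}[Decoupling {\cite[Theorem 3.3]{DBWR}}]\label{prop:dec}
Let $X\ge0$ be an operator on $BGR$ with $\Tr X\le1$, and let $X\le\lambda\,\mathbb{I}_{BG}\otimes\zeta_R$ for some state $\zeta$.
Then there is a unitary operator $V$ on $BG$ such that
\begin{equation}
\big\|\Tr_B[VXV^\dag]-\pi_G\otimes X_R\big\|_1\le\sqrt{\lambda\,\dim\cH_G/\dim\cH_B}\,.
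\end{equation}
\end{prop}

\begin{prop}[Uhlmann's theorem \cite{Wilde}]\label{prop:Uhl}
For any vectors $x,y\in\cH_A\otimes\cH_R$, not necessarily normalized, there is a unitary operator $U$ on $A$ with $\|x-Uy\|^2\le\|x_R-y_R\|_1$.
\end{prop}

This form follows from $\max_U|\langle x|U|y\rangle|=\|x_R^{1/2}y_R^{1/2}\|_1$ and from the Powers--St{\o}rmer inequality $\|x_R^{1/2}-y_R^{1/2}\|_2^2\le\|x_R-y_R\|_1$.

\section{Auxiliary lemmas}\label{app:aux}

\begin{lem}\label{lem:flat}
Let $\omega$ be ergodic and let $\delta>0$.
There is $\eta>0$ such that, for any translation-invariant $\rho$ with $w_1(\omega,\rho)\le\eta$, the marginals of $\rho$ on all sufficiently large cubes are $(s(\omega),\delta)$-flat.
\end{lem}

\begin{proof}
Let $s=s(\omega)$ and $\eta\le1/4$, and let $A$ be a large cube with $n$ sites.
Let $\cV$ be the subspace of Proposition \ref{prop:SM} and let $H$ be its distance operator.
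Then $\omega(H)\le\eta n$, and hence $\rho(H)\le2\eta n$.
By Markov's inequality, the projector $\Pi$ onto $\cV^{(\lfloor\sqrt\eta n\rfloor)}$ satisfies $\rho(\Pi)\ge1-2\sqrt\eta$.
Counting the operators supported on at most $\sqrt\eta n$ sites gives
\begin{equation}
\Tr\,\Pi\le e^{(s+\eta')n}\,,\qquad\eta'=\eta+h_2(\sqrt\eta)+2\sqrt\eta\ln q\,.
\end{equation}

Let $X=-\frac1n\ln\lambda$, where each eigenvalue $\lambda$ of $\rho_A$ is drawn with probability $\lambda$.
Let $\rho'\le\rho_A$ be the part of $\rho_A$ with eigenvalues smaller than $e^{-(s+2\eta')n}$.
Then
\begin{equation}
\mathbb{P}(X>s+2\eta')=\Tr[\Pi\rho']+\Tr[(\mathbb{I}-\Pi)\rho']\le e^{-\eta'n}+2\sqrt\eta\,.
\end{equation}
Moreover, $\mathbb{P}(X>\ln q+t)\le e^{-nt}$ for $t\ge0$.
Hence $\E(X-s)_+\le2\eta'+2\sqrt\eta\ln q+o(1)$ as $n\to\infty$.
On the other hand, $\E X=S(\rho_A)/n\ge s-h_2(\eta)-\eta\ln(q^2-1)$ by Proposition \ref{prop:cont}.
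For $\eta$ small and $n$ large we obtain $\E|X-s|=2\,\E(X-s)_+-\E(X-s)\le\delta^2$, and Markov's inequality gives the claim.
\end{proof}

\begin{lem}\label{lem:hier}
Let $(P_k)$ be an increasing sequence of integers, each dividing the next.
Let $\cV_k\subseteq\cH_{[0,P_k)}$ be nonzero subspaces with $\cV_{k+1}\subseteq\cV_k^{\otimes P_{k+1}/P_k}$.
For $0\le x<P_k$, let $\cF_{k,x}$ be the set of the $P_k$-periodic states whose marginal on $[x,x+P_k)$ is supported on the translate of $\cV_k$, and let $\cF_k$ be the convex hull of $\bigcup_x\cF_{k,x}$.
Then $\cF_k$ is a closed face of the $P_k$-periodic states, and there is an ergodic $\omega\in\bigcap_k\cF_k$ with
\begin{equation}
s(\omega)=s_*:=\lim_{k\to\infty}\frac{\ln\dim\cV_k}{P_k}\,.
\end{equation}
\end{lem}

\begin{proof}
Each $\cF_{k,x}$ is a closed face, and in a Choquet simplex the convex hull of finitely many closed faces is a closed face \cite{Alf}.
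Every state of $\cF_k$ has specific entropy at most $\ln\dim\cV_k/P_k$, and this sequence is nonincreasing.
Let $\omega^{(j)}$ be the average over translations of the infinite product of the maximally mixed states of $\cV_j$.
It belongs to $\cF_k$ for $k\le j$, and has specific entropy $\ln\dim\cV_j/P_j\ge s_*$.
By upper semicontinuity, any limit point of this sequence belongs to $\bigcap_k\cF_k$ and has specific entropy $s_*$.
The translation-invariant states with these two properties form a nonempty closed face of the translation-invariant states, and any extreme point of this face is ergodic.
\end{proof}

\begin{lem}\label{lem:min}
Let $h$ be an observable on $[0,P)$ with $0\le h\le P$ and $\|h\|_\Lip\le1$.
Let $\omega=\sum_{x=0}^{P-1}p_x\omega^x$, where $\omega^x$ gives zero expectation to the translates of $h$ by $x+P\Z$.
Assume that $\phi(h)\ge cP$ for any state $\phi$ that is a product across intervals of length at most $L$.
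Then, for any $L$-separable $\sigma$,
\begin{equation}
\liminf_{n\to\infty}\frac{\|\omega_{[0,n)}-\sigma_{[0,n)}\|_{W_1}}{n}\ge c\,.
\end{equation}
\end{lem}

\begin{proof}
We can assume $c>0$.
Let $Y_x$ be $1/n$ times the sum of the translates of $h$ by $x+P\Z$ that are supported in $[0,n)$.
Then $0\le Y_x\le1$ and $\omega^x(Y_x)=0$.
We will test the two states with an approximation of $n\min_xY_x$.

Fix $0<\theta<c/2$.
By mollifying the minimum and approximating it in $C^1$, we find a real polynomial $f$ such that, on $[0,1]^P$,
\begin{equation}
\big|f(a)-\min_xa_x\big|\le\theta\,,\qquad\sum_x|\partial_xf(a)|\le1+\theta\,.
\end{equation}
We define $f(Y)$ by symmetrizing each monomial, and we set $G=nf(Y)$.

Let $y$ be a site at which the maximum in the definition of $\|G\|_\Lip$ is attained.
For each $x$ there is an observable $g_x$, supported within distance $P$ of $y$, such that $\|g_x\|_\infty\le1/2$ and $Y_x-g_x/n$ acts trivially on $y$.
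All the commutators $[Y_x,Y_{x'}]$ and $[Y_x,g_{x'}]$ have norm $O(1/n)$, and therefore
\begin{equation}\label{eq:taylor}
G-nf(Y-g/n)=\sum_x(\partial_xf)(Y)\,g_x+O(1/n)\,.
\end{equation}
Consider the $C^*$-algebra of the bounded sequences of operators indexed by $n$, modulo the sequences that tend to zero in norm.
The classes of the $Y_x$ are central in the subalgebra generated by the $Y_x$ and the $g_x$.
In each irreducible representation of this subalgebra, $Y$ is thus a point of $[0,1]^P$.
It follows that the operator in \eqref{eq:taylor} has norm at most $(1+\theta)/2+o(1)$, so $\|G\|_\Lip\le1+\theta+o(1)$.
For the same reason, $f(Y)\le Y_x+\theta+o(1)$ for each $x$, so $\omega(f(Y))\le\theta+o(1)$.

Now let $\phi$ be a product across intervals of length at most $L$.
Each $Y_x$ has expectation at least $c-o(1)$ and variance $O(1/n)$ in $\phi$, uniformly in $\phi$.
By the Cauchy--Schwarz inequality, the expectation of each monomial in the $Y_x$ factorizes up to $O(n^{-1/2})$.
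Hence $\phi(f(Y))\ge c-\theta-o(1)$, and by linearity the same bound holds for $\sigma$.
By Proposition \ref{prop:W1}(1), the lower limit in the claim is at least $(c-2\theta)/(1+\theta)$, and $\theta$ is arbitrary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Orn70} D. Ornstein, Bernoulli shifts with the same entropy are isomorphic, Adv. Math. 4, 337 (1970).
\bibitem{Orn73} D. Ornstein, An application of ergodic theory to probability theory, Ann. Probab. 1, 43 (1973).
\bibitem{Pin60} M. S. Pinsker, Dynamical systems with completely positive or zero entropy, Dokl. Akad. Nauk SSSR 133, 1025 (1960).
\bibitem{OrnP} D. Ornstein, A mixing transformation for which Pinsker's conjecture fails, Adv. Math. 10, 103 (1973).
\bibitem{Tho77} J.-P. Thouvenot, On the stability of the weak Pinsker property, Israel J. Math. 27, 150 (1977).
\bibitem{Aus18} T. Austin, Measure concentration and the weak Pinsker property, Publ. Math. IH\'ES 128, 1 (2018).
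\bibitem{DMTL} G. De Palma, M. Marvian, D. Trevisan, S. Lloyd, The quantum Wasserstein distance of order 1, IEEE Trans. Inf. Theory 67, 6627 (2021).
\bibitem{DT} G. De Palma, D. Trevisan, The Wasserstein distance of order 1 for quantum spin systems on infinite lattices, Ann. Henri Poincar\'e 24, 4237 (2023).
\bibitem{GDL} F. Girardi, G. De Palma, L. Lami, New approaches to almost i.i.d. information theory, arXiv:2605.15114.
\bibitem{DR} G. De Palma, C. Rouz\'e, Quantum concentration inequalities, Ann. Henri Poincar\'e 23, 3391 (2022).
\bibitem{BKSS} I. Bjelakovi\'c, T. Kr\"uger, R. Siegmund-Schultze, A. Szko{\l}a, The Shannon--McMillan theorem for ergodic quantum lattice systems, Invent. Math. 155, 203 (2004).
\bibitem{NS} S. Neshveyev, E. St{\o}rmer, \emph{Dynamical Entropy in Operator Algebras}, Springer (2006).
\bibitem{Sag} T. Sagawa, P. Faist, K. Kato, K. Matsumoto, H. Nagaoka, F. G. S. L. Brand\~ao, Asymptotic reversibility of thermal operations for interacting quantum spin systems via generalized quantum Stein's lemma, J. Phys. A 54, 495303 (2021).
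\bibitem{PSBM} S. Pilatowsky-Cameo, G. Styliaris, A. Bakshi, D. Malz, One-dimensional quantum Gibbs states in constant circuit depth, arXiv:2609.35973.
\bibitem{EH} L. Eldar, A. W. Harrow, Local Hamiltonians whose ground states are hard to approximate, Proc. FOCS, 427 (2017).
\bibitem{TGZ} R. Thorngren, L. Gioia, C. Zhang, Translation symmetry-enforced long-range entanglement in mixed states, arXiv:2605.15200.
\bibitem{Wor} S. L. Woronowicz, On the purification of factor states, Commun. Math. Phys. 28, 221 (1972).
\bibitem{DF} S. Dutta, T. Faulkner, A canonical purification for the entanglement wedge cross-section, JHEP 03, 178 (2021).
\bibitem{THLD} B. M. Terhal, M. Horodecki, D. W. Leung, D. P. DiVincenzo, The entanglement of purification, J. Math. Phys. 43, 4286 (2002).
\bibitem{HPS} P. Hayden, O. Parrikar, J. Sorce, The Markov gap for geometric reflected entropy, JHEP 10, 047 (2021).
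\bibitem{Wil15} M. M. Wilde, Recoverability in quantum information theory, Proc. R. Soc. A 471, 20150338 (2015).
\bibitem{JRSWW} M. Junge, R. Renner, D. Sutter, M. M. Wilde, A. Winter, Universal recovery maps and approximate sufficiency of quantum relative entropy, Ann. Henri Poincar\'e 19, 2955 (2018).
\bibitem{CV} E. A. Carlen, A. Vershynina, Recovery map stability for the data processing inequality, J. Phys. A 53, 035204 (2020).
\bibitem{LvL} R. Liu, L. van Luijk, An entropic characterization of Haag duality, arXiv:2609.13550.
\bibitem{ADHW} A. Abeyesinghe, I. Devetak, P. Hayden, A. Winter, The mother of all protocols: restructuring quantum information's family tree, Proc. R. Soc. A 465, 2537 (2009).
\bibitem{CW} M. Christandl, A. Winter, Uncertainty, monogamy, and locking of quantum correlations, IEEE Trans. Inf. Theory 51, 3159 (2005).
\bibitem{GGB} M. Grassl, W. Geiselmann, T. Beth, Quantum Reed--Solomon codes, Proc. AAECC-13, 231 (1999).
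\bibitem{ABELS} A. Albanese, J. Bl\"omer, J. Edmonds, M. Luby, M. Sudan, Priority encoding transmission, IEEE Trans. Inf. Theory 42, 1737 (1996).
\bibitem{BR} O. Bratteli, D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed., Springer (1987).
\bibitem{Wilde} M. M. Wilde, \emph{Quantum Information Theory}, 2nd ed., Cambridge University Press (2017).
\bibitem{Kie} J. C. Kieffer, A generalized Shannon--McMillan theorem for the action of an amenable group on a probability space, Ann. Probab. 3, 1031 (1975).
\bibitem{AF} R. Alicki, M. Fannes, Continuity of quantum conditional information, J. Phys. A 37, L55 (2004).
\bibitem{DBWR} F. Dupuis, M. Berta, J. Wullschleger, R. Renner, One-shot decoupling, Commun. Math. Phys. 328, 251 (2014).
\bibitem{Alf} E. M. Alfsen, \emph{Compact Convex Sets and Boundary Integrals}, Springer (1971).

\end{thebibliography}

\end{document}
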